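\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\kO}{\mathcal O}\newcommand{\kE}{\mathcal E}
\newcommand{\kP}{\mathcal P}\newcommand{\kH}{\mathcal H}
\newcommand{\D}{\mathrm D^b}\newcommand{\so}{\mathfrak{so}}
\newcommand{\tv}{\tilde v}\newcommand{\kn}{K3^{[n]}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
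\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\pr}{pr}

\title{Moduli spaces of sheaves with isotropic Mukai vector on $K3^{[n]}$-type IHS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be a projective irreducible holomorphic symplectic manifold of $\kn$-type and $B$ a rational divisor class. Under an explicit lattice condition on $B$, which can be met on every $Y$, we determine the entire moduli space of semistable sheaves with Mukai vector $\lambda e^B$, for every rank $\lambda$ and every generic polarisation. It is either empty or a symmetric power of a manifold of $\kn$-type, which parametrises stable vector bundles and is a twisted Fourier--Mukai partner of $Y$. We also show that some condition on $B$ is needed.
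\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a $K3$ surface, the moduli space of semistable sheaves with a primitive isotropic Mukai vector and a generic polarisation is again a $K3$ surface, and its universal family induces a twisted derived equivalence \cite{Muk,Cal}. This is a statement about the whole moduli space, which in particular is connected. We prove its analogue on projective irreducible holomorphic symplectic (IHS) manifolds of $\kn$-type.

The main tools in higher dimension are Verbitsky's hyperholomorphic sheaves \cite{Ver96,Ver99} and O'Grady's modular sheaves \cite{OG22}. Bottini \cite{Bot} and O'Grady \cite{OG26} used them to find IHS components of moduli spaces on fourfolds. Markman \cite{Mar24} constructed locally free Fourier--Mukai kernels on products of Hilbert schemes and deformed them along twistor paths. Kapustka--Kapustka \cite{KK}, and in every dimension Hartlieb--Shah \cite{HS}, obtained such kernels by composing two Poincar\'e sheaves.

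The result closest to ours is due to Bignami, Buelli, Mac\'ias Tarr\'io, Vacca and Zuliani \cite{BBMVZ}. They start from a primitive class $w\in\NS(Y)$ and an integer $r$ subject to three arithmetic conditions. They then find one polarisation, and one connected component of a moduli space of sheaves of rank $n!r^n$, which is of $\kn$-type and derived equivalent to $Y$. Their conditions exclude, for instance, the very general LLSvS eightfold and EPW cube. Their theorem also leaves open whether there are other components, for example components of sheaves that are not locally free.

To state our theorem, let $Y$ be of $\kn$-type with $n\ge2$. Put $\widetilde H(Y)=\QQ\alpha\oplus H^2(Y,\QQ)\oplus\QQ\beta$, with the quadratic form $(m\alpha+c+s\beta)^2=c^2-2ms$. A class $\mu\in H^2(Y,\QQ)$ defines the isometry
\[
e^\mu(m\alpha+c+s\beta)=m\alpha+(c+m\mu)+\bigl(s+(c,\mu)+m\mu^2/2\bigr)\beta .
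\]
Write $H^2(Y,\ZZ)=\Lambda_{K3}\oplus\ZZ\delta$ by parallel transport from a Hilbert scheme. Beckmann's lattice \cite{Bec} is
\[
\Lambda_Y=e^{-\delta/2}\bigl(\ZZ\alpha\oplus H^2(Y,\ZZ)\oplus\ZZ\beta\bigr).
\]
Its discriminant group is that of $H^2(Y,\ZZ)$, generated by $\delta/(2n-2)$. For $\rho$ in $\Lambda_Y^\vee$ or in $H^2(Y,\ZZ)^\vee$, define $k(\rho)\in\{0,\dots,n-1\}$ by $[\rho]=\pm k(\rho)[\delta/(2n-2)]$. Neither $\Lambda_Y$ nor $k$ depends on the choice of $\delta$. We call $\rho$ a \emph{wall class} if
\[
-2-\frac{k(\rho)^2}{2n-2}\le\rho^2<0 .
\]
For $B\in H^2(Y,\QQ)$, let $r$ be the least positive integer such that $\tv=\tv_B:=re^B\alpha$ lies in $\Lambda_Y$. We call $B$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $(\tv,\Lambda_Y)=\ZZ$, and
\item[(R2)] the plane $\QQ\tv+\QQ\beta$ contains no wall class of $\Lambda_Y^\vee$.
\end{enumerate}
Condition (R1) is automatic when $n-1$ is squarefree. Among the rational multiples of a polarisation, (R2) fails only on a set of density zero (Lemma~\ref{lem:regular}). On a $K3$ surface, (R2) is the familiar condition which ensures that the sheaves are locally free \cite[Lemma 1.2]{Yos}.

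A polarisation is \emph{$\lambda$-generic} if it is orthogonal to no $\xi\in\NS(Y)$ with $-(n+3)\lambda^4/8\le\xi^2<0$. Let $M_{Y,H}(v)$ be the moduli space of Gieseker $H$-semistable sheaves $F$ with $v(F):=\ch(F)\sqrt{\td_Y}=v$.

\begin{mainthm}\label{thm:main}
Let $Y$ be a projective IHS manifold of $\kn$-type, $n\ge 2$, and let $B\in\NS(Y)_\QQ$ be regular. Let $\lambda$ be a positive integer and $H$ any $\lambda$-generic polarisation.
\begin{enumerate}
\item If $n!r^n$ does not divide $\lambda$, then $M_{Y,H}(\lambda e^B)$ is empty.
\item If $\lambda=n!r^n$, then $X:=M_{Y,H}(\lambda e^B)$ is an IHS manifold of $\kn$-type. All its points are $\mu_H$-stable vector bundles $E$, with
\[
\rk(E)=n!r^n,\qquad c_1(E)=n!r^nB,\qquad \Delta(E)=\frac{(n!r^n)^2}{12}c_2(Y).
\]
The universal bundle, twisted by a Brauer class $\theta_X$, induces an equivalence $\D(X,\theta_X^{-1})\to\D(Y)$. The class $\theta_X$ is trivial if and only if there is a Hodge class $o\in\Lambda_Y^\vee$ with $k(o)=n-1$ and $(o,\tv)=1$.
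\item If $\lambda=l\,n!r^n$, then every $\mu_H$-semistable sheaf with Mukai vector $\lambda e^B$ is an iterated extension of $l$ bundles from $X$, and $M_{Y,H}(\lambda e^B)\cong\Sym^lX$.
\end{enumerate}
\end{mainthm}

\subsection*{Idea of proof}
We realise the plane $\QQ\tv+\QQ\beta$ as the N\'eron--Severi space of an auxiliary manifold $Z$. Regularity implies that $Z$ has two Lagrangian fibrations with integral fibres. As in \cite{KK,HS}, the two Poincar\'e sheaves compose to a locally free kernel on a product $X_0\times Y_0$. By following the integral structure, we show that its slope on $Y_0$ is a parallel transport of the prescribed class $B$.

The main step is the classification of the semistable sheaves. Verbitsky's curvature inequality lets us carry the reflexive hulls of their Jordan--H\"older factors to $Y_0$ along a twistor path. There we use O'Grady's method of restricting to Lagrangian fibres, and obtain a spectral variety in $Z$. Over a line in the base, the discriminant exceeds that of the bundles in Theorem~\ref{thm:main} by a sum of two non-negative terms. Their vanishing forces the spectral variety to be a union of fibres of the other fibration, and this identifies the sheaf.

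\subsection*{Corollaries and open questions}
The theorem contains the main result of \cite{BBMVZ}, and it applies to every $Y$.

\begin{maincor}\label{cor:source}
Let $(Y,w,r)$ satisfy the hypotheses of the main theorem of \cite{BBMVZ}. Put $B=w/r$ if $w$ has odd divisibility, and $B=w/(2r)$ otherwise. For every $n!r^n$-generic $H$, the whole moduli space $M_{Y,H}(n!r^ne^B)$ is fine, of $\kn$-type and derived equivalent to $Y$.
\end{maincor}

\begin{maincor}\label{cor:all}
Every projective $Y$ of $\kn$-type has regular classes $B\in\NS(Y)_\QQ$ with $\theta_X$ trivial and $r$ arbitrarily large. One can take $r=9$ on an LLSvS eightfold and $r=25$ on an EPW cube.
\end{maincor}

One would like to have Theorem~\ref{thm:main} for all $B$. This is false, even for a single component.

\begin{mainprop}\label{prop:fail}
Suppose that $n=2$ or that $n$ is odd, and let $B\in\NS(Y)$ be integral. There is no equivalence $\D(X,\theta)\to\D(Y)$, with $X$ smooth and projective, which takes all skyscraper sheaves to $\mu_H$-stable bundles with Mukai vector $\lambda e^B$, for any $\lambda$ and $H$.
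\end{mainprop}

We do not prove that regularity is necessary in all other cases.

\begin{quest}
Does the conclusion of Theorem~\ref{thm:main} hold for some irregular classes? If (R2) holds and (R1) fails, is the moduli space a singular symplectic variety?
\end{quest}

\subsection*{Structure of the paper}
Section~\ref{sec:kernels} explains how kernels and reflexive sheaves move along twistor paths. Section~\ref{sec:lagr} constructs a kernel for each regular class. Section~\ref{sec:moduli} contains the classification and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves the other three statements above. Two appendices adapt standard facts on Hermite--Einstein connections and on slope stability to twisted sheaves.

\subsection*{Notation}
We write $(x,y)$ and $x^2$ for the Beauville--Bogomolov--Fujiki form and its extension to $\widetilde H(Y)$. Products under an integral sign are cup products. The classes $\alpha$ and $\beta$ are Hodge. The divisibility of a vector $x$ in a lattice $\Gamma$ is the positive generator of $(x,\Gamma)$. For a sheaf $\kE$ on $X\times Y$ we put $E_x=\kE|_{\{x\}\times Y}$. Unless we say otherwise, stability means slope stability.

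We use the standard theory of periods freely \cite{Huy99,Mar11}. In particular, an isometry of $H^2(-,\ZZ)$ between manifolds of $\kn$-type is a parallel transport operator if and only if it preserves the orientation and the function $k$.

\section{Hyperholomorphic kernels}\label{sec:kernels}

\subsection{Twisted sheaves}\label{sec:twisted}
Let $M$ be a manifold of $\kn$-type or a product of two such, and let $\theta$ be a \v Cech $2$-cocycle of $\kO_M^\times$. Since $H^3(M,\ZZ)=0$, there is a real analytic $\theta$-twisted line bundle $N$. A $\theta$-twisted coherent sheaf $F$ then has the Chern character $\ch^N(F)=\ch(F\otimes N^{-1})$ of \cite{HSt}.

If $\theta$ consists of roots of unity, a power of $N$ is untwisted. Then $c_1(N)\in H^2(M,\QQ)$ is defined, and $\ch(F):=\ch^N(F)e^{c_1(N)}$ does not depend on $N$. Given $B\in H^2(M,\QQ)$, there is such a cocycle with $c_1(N)=-B$ for some $N$. Up to a coboundary it is determined by $B$ modulo $H^2(M,\ZZ)$. We call the corresponding twisted coherent sheaves \emph{$B$-sheaves}. The cocycle is constant and unitary, so it is holomorphic in every complex structure, and metrics, connections and Chern--Weil forms make sense for $B$-bundles.

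If $B\in\NS(M)_\QQ$, we may take $N$ holomorphic. Tensoring with $N$ identifies ordinary sheaves with Mukai vector $\lambda e^B$ and $B$-sheaves with Mukai vector $\lambda\in H^0(M,\QQ)$. In general, a twisted bundle $E$ with $c_1^N(E)=\rk(E)B$ becomes a $B$-bundle with $c_1=0$ after division by a $\rk(E)$-th root of $\det E$. We call this \emph{normalising} $E$.

A torsion-free $B$-sheaf $F$ on $Y$ is \emph{modular} if $\Delta(F)=c_1(F)^2-2\rk(F)\ch_2(F)$ satisfies
\[
\int_Y\Delta(F)x^{2n-2}=d(F)\,(2n-3)!!\,(x,x)^{n-1}\qquad\text{for all }x\in H^2(Y,\CC),
\]
for some number $d(F)$. The corresponding number for $c_2(Y)$ is $6(n+3)$. If $c_1(F)=0$, the degree four part of $v(F)$ is $v_2(F)=\ch_2(F)+\rk(F)c_2(Y)/24$, so
\begin{equation}\label{eq:v2}
\int_Yv_2(F)x^{2n-2}=\frac{(n+3)\rk(F)^2-2d(F)}{4\rk(F)}\,(2n-3)!!\,(x,x)^{n-1}.
\end{equation}

\begin{df}
A modular $B$-sheaf $F$ is \emph{small} if $c_1(F)=0$ and $d(F)\le(n+3)\rk(F)^2/2$.
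\end{df}

A torsion-free $B$-sheaf with $v(F)=\lambda$ is small, with equality.

\subsection{The action on cohomology}
We recall some facts on the Looijenga--Lunts--Verbitsky (LLV) algebra from \cite{Tae,Bec}. The Lie algebra $\so(\widetilde H(Y))$ acts on $H^*(Y,\QQ)$, and the isometry $e^\mu$ acts as multiplication by $e^\mu$. The subalgebra $\so(H^2)$ acts by derivations, which kill the Chern classes of $Y$ and the class of a point. Over $\RR$ it contains the Weil operator and the algebra $\mathfrak{su}(2)$ of every hyperk\"ahler metric.

There is an equivariant linear map $T\colon\Sym^n\widetilde H(Y)\to H^*(Y,\QQ)$. It satisfies $T(\alpha^n)=n!$ and $T(\beta^n)=[\mathrm{pt}]$, and for isotropic $f\in H^2$ it takes $f^n$ to the $n$-th cup power of $f$. An isotropic vector $u$ is determined up to sign by $\pm T(u^n)$.

\begin{df}
A linear isomorphism $\phi\colon H^*(X,\QQ)\to H^*(Y,\QQ)$ is an \emph{LLV isomorphism} if there is an isometry $\tilde\phi\colon\Lambda_X\to\Lambda_Y$ preserving $k$, such that $\phi$ is equivariant along $\tilde\phi$ and $\phi\circ T=\pm T\circ\Sym^n\tilde\phi$.
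\end{df}

LLV isomorphisms are closed under composition. They include parallel transport operators, and multiplication by $e^\mu$ for integral $\mu$. By \cite[Theorems A--C]{Tae} and \cite[Theorem 8.1]{Bec}, an untwisted derived equivalence of projective manifolds of $\kn$-type has all the required properties, except possibly the preservation of $k$. Its isometry $\tilde\phi$ is Hodge.

Part (2) of the next lemma is Markman's argument \cite[Lemma 4.1]{Mar24}.

\begin{lem}\label{lem:coh}
Let $A\in H^2(X,\QQ)$ and $B\in H^2(Y,\QQ)$. Let $\kE$ be an $(A+B)$-bundle on $X\times Y$ with $c_1(\kE)=0$, such that the correspondence $e^{A+B}v(\kE)$ is an LLV isomorphism $\phi$.
\begin{enumerate}
\item We have $\tilde\phi(\beta)=\pm\tv_B$ and $v(E_x)=n!r^n$.
\item The isometry $e^{-B}\tilde\phi e^{-A}$ exchanges $\QQ\alpha$ and $\QQ\beta$, and restricts to a Hodge isometry $H^2(X,\QQ)\to H^2(Y,\QQ)$. The resulting diagonal action of $\so(H^2)$ kills $\ch(\kE)$.
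\item Suppose $B\in\NS(Y)_\QQ$. Then $A\in H^2(X,\ZZ)+\NS(X)_\QQ$ if and only if there is a Hodge class $o\in\Lambda_Y^\vee$ with $k(o)=n-1$ and $(o,\tv_B)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $u=\tilde\phi(\beta)$ is primitive and isotropic, and $e^Bv(E_x)=\pm T(u^n)$. As $E_x$ has non-zero rank, the $\alpha$-coefficient $m$ of $u$ is non-zero. Hence $u=me^{B'}\alpha$ for some $B'$, and $T(u^n)=n!m^ne^{B'}$. Since $c_1(E_x)=0$, we have $B'=B$.

(2) Since $(\tilde\phi^{-1}\beta,\beta)=\pm r$, we have $\tilde\phi^{-1}\beta=\pm re^{-A'}\alpha$ for some $A'$. The isometry $e^{-B}\tilde\phi e^{-A'}$ exchanges the two lines, so it identifies the two spaces $H^2$. Therefore the correspondence $e^{A-A'}v(\kE)$ commutes with $\so(H^2)$, that is, this class is killed by the diagonal action. Its part of degree two must vanish, so $A'=A$.

The class $v(\kE)$ is Hodge, so the correspondence intertwines the Weil operators of $X$ and $Y$. These lie in $\so(H^2)$, so the isometry on $H^2$ intertwines them too.

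(3) Put $o_0=\alpha+\frac{n+3}4\beta$. Then $e^{\delta/2}o_0=\alpha+\delta/2+\beta$, so $o_0\in\Lambda^\vee$ and $k(o_0)=n-1$. The elements of $\Lambda_X^\vee$ with $k=n-1$ which pair to $\pm1$ with $\beta$ are the vectors $\pm e^\mu(o_0+j\beta)$, where $\mu\in H^2(X,\ZZ)$ and $j\in\ZZ$. The isometry $\tilde\phi e^{-A}$ is Hodge. So the image of such a vector under $\tilde\phi$ is Hodge exactly when $A+\mu\in\NS(X)_\QQ$.
\end{proof}

We write $\psi$ for the Hodge isometry in (2), with the sign that preserves positive cones.

\subsection{Deformation along a twistor line}
A K\"ahler class $\omega$ on $Y$ determines a hyperk\"ahler metric and a sphere of induced complex structures $L$, with K\"ahler forms $\omega_L$. A unitary connection is \emph{hyperholomorphic} if its curvature has type $(1,1)$ for every $L$. It is then Hermite--Einstein for every $L$. We use two results of \cite{Ver96}.
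\begin{enumerate}
\item[(V1)] On a compact hyperk\"ahler manifold, a Hermite--Einstein connection with $c_1=0$ and $SU(2)$-invariant $\ch_2$ is hyperholomorphic.
\item[(V2)] For an untwisted hyperholomorphic bundle $V$ on $Y$, the numbers $h^i(V)$ do not depend on $L$. A generator $\bar\sigma$ of $H^2(\kO_Y)$ gives isomorphisms $\bar\sigma^j\colon H^{n-j}(V)\to H^{n+j}(V)$.
\end{enumerate}
Stable twisted bundles have Hermite--Einstein connections \cite{Per}, and (V1) applies to them through their endomorphism bundles.

A closed subset is \emph{trianalytic} if it is analytic for every $L$. Its tangent space at a general point is quaternionic, and hence symplectic for the holomorphic symplectic form.

For reflexive sheaves we use the admissible Hermite--Einstein connections of Appendix~\ref{app:HE}. The next lemma follows Verbitsky \cite{Ver99}.

\begin{lem}\label{lem:line}
Suppose that $(Y,\omega)$ carries a hyperholomorphic $B$-bundle with $c_1=0$.
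\begin{enumerate}
\item Let $F$ be a modular $B$-sheaf, filtered with torsion-free $\omega$-stable quotients $F_i$ such that $c_1(F_i)=0$. Then the Hermite--Einstein connection of each $F_i^{\vee\vee}$ is hyperholomorphic, and $\ch_2(F_i^{\vee\vee})$ is $SU(2)$-invariant.
\item Let $F$ be an $\omega$-stable reflexive modular $B$-sheaf with $c_1=0$. For every $L$, its connection defines an $\omega_L$-stable reflexive $B$-sheaf $F_L$ on $(Y,L)$, with the same $c_1$ and $\ch_2$. The locus where $F$ is not locally free is trianalytic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $-\ch_2(F)=[\Gamma]-\sum\ch_2(F_i^{\vee\vee})$, where $\Gamma$ is an effective cycle of codimension two. Let $\Theta_i$ be the curvature of $F_i^{\vee\vee}$. By Lemma~\ref{lem:HE},
\[
-\int_Y\ch_2(F)\,\omega_L^{2n-2}=\int_\Gamma\omega_L^{2n-2}+\frac1{8\pi^2}\sum_i\int_Y\operatorname{tr}(\Theta_i\wedge\Theta_i)\wedge\omega_L^{2n-2}.
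\]
The left side does not depend on $L$, because $F$ is modular. By Wirtinger's inequality, the first term on the right is largest for the given complex structure. The Hodge--Riemann relations give the pointwise bound
\[
\operatorname{tr}(\Theta_i\wedge\Theta_i)\wedge\omega_L^{2n-2}\le(2n-2)!\,|\Theta_i|^2\,\mathrm{vol},
\]
with equality exactly where $\Theta_i$ is primitive of type $(1,1)$ for $L$. So the other terms are also largest for the given complex structure. Hence equality holds for all $L$ and $i$. In particular $\ch_2(F_i^{\vee\vee})$ has type $(2,2)$ for all $L$, so it is invariant.

(2) Let $\Sigma$ be the locus where $F$ is not locally free. It has complex codimension at least three. By (1), the connection defines an $L$-holomorphic bundle on $Y\setminus\Sigma$ with square integrable curvature. By the local extension theorem \cite[Theorem 2]{BS}, this bundle extends to a reflexive sheaf $F_L$, and the connection is smooth wherever $F_L$ is locally free.

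Thus $\Sigma$ is the singular locus of the connection, and it is the non-locally-free locus of every $F_L$. The holonomy and the Chern--Weil forms do not depend on $L$, so the other assertions follow from Lemma~\ref{lem:HE}.
\end{proof}

\subsection{Kernels}
\begin{df}
A \emph{kernel} for $(Y,B,\omega)$ consists of a manifold $X$ of $\kn$-type and a bundle $\kE$ as in Lemma~\ref{lem:coh}, such that
\begin{enumerate}
\item $\psi^{-1}\omega$ is K\"ahler, and $\kE$ is stable for $\pr_X^*\psi^{-1}\omega+\pr_Y^*\omega$;
\item $\Hom(E_x,E_x)=\CC$ for all $x$, and $\Ext^*(E_x,E_{x'})=0$ for $x\ne x'$.
\end{enumerate}
The kernel is \emph{complete up to rank $\lambda$} if every small $\omega$-stable reflexive $B$-sheaf of rank at most $\lambda$ is isomorphic to some $E_x$.
\end{df}

The isometry $\psi$ identifies the twistor spheres of $X$ and $Y$, which gives a hyperk\"ahler structure on $X\times Y$. By (V1) and Lemma~\ref{lem:coh}(2), the connection of $\kE$ is hyperholomorphic. So is its restriction to $\{x\}\times Y$. As observed in \cite[Appendix A]{BBMVZ}, this makes $E_x$ polystable. Being simple, $E_x$ is $\omega$-stable.

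Call a K\"ahler class \emph{irrational} if it is orthogonal to no non-zero element of $\NS(Y)$.

\begin{prop}\label{prop:transport}
Suppose that a parallel transport operator $H^2(Y_0,\ZZ)\to H^2(Y,\ZZ)$ takes $B_0$ to $B$ modulo integral classes. Let $\omega_0$ and $\omega$ be irrational K\"ahler classes. If $(Y_0,B_0,\omega_0)$ has a kernel that is complete up to rank $\lambda$, then so does $(Y,B,\omega)$.
\end{prop}

\begin{proof}
The very general points of the twistor lines of $\omega_0$ and $\omega$ have trivial Picard group. Hence the operator is realised by a chain of twistor lines which begins with that of $\omega_0$, ends with that of $\omega$, and has trivial Picard group at each node \cite[Section 5]{Mar24}.

We first move the kernel, as in \cite{Mar24,KK}. Along a line, the connection of $\kE$ keeps its irreducible holonomy, so $\kE$ stays stable. Condition (2) is preserved by (V2), and the hypothesis of Lemma~\ref{lem:coh} is preserved by parallel transport.

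At a node both factors have trivial Picard group, because $\psi$ is a Hodge isometry. So the K\"ahler cones are the positive cones. Moreover every twisted sheaf there has $c_1=0$, so stability does not depend on the K\"ahler class. We can therefore pass to the next line, and we end with a kernel for $(Y,B,\omega)$.

Now let $F$ be a small $\omega$-stable reflexive $B$-sheaf of rank at most $\lambda$. The bundles $E_x$ allow us to apply Lemma~\ref{lem:line}(2) on every line. So we can move $F$ backwards to a small $\omega_0$-stable reflexive sheaf on $Y_0$, where it is isomorphic to some $E_x$. An isomorphism of stable reflexive sheaves is parallel, so it persists along each line. Hence $F\cong E_x$ on $Y$.
\end{proof}

\section{Kernels from Lagrangian fibrations}\label{sec:lagr}

\subsection{Twisted Poincar\'e sheaves}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ h_S$ and $h_S^2=2n-2$. Let $J\to P=|h_S|\cong\mathbb P^n$ be the relative compactified Jacobian of degree zero. The manifold $J$ is of $\kn$-type, and the map is a flat Lagrangian fibration with integral fibres.

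Let $f$ be the pull-back of the hyperplane class. It has divisibility one, and $f^\perp/f\cong h_S^\perp$ as Hodge lattices. The Mukai vector $(-2,h_S,0)$ is orthogonal to the vector $(0,h_S,1-n)$ which defines $J$. It follows that for every even $s$ there is a line bundle $L$ on $J$ with $(L,f)=s$. On a smooth fibre, $c_1(L)$ is $s$ times the principal polarisation.

Arinkin's Poincar\'e sheaf $\kP_J$ on $J\times_PJ$ has the following properties \cite{Ari,ADM}. It is symmetric and flat over both factors. Its restrictions to the fibres are Cohen--Macaulay of rank one, and over smooth curves it is the Poincar\'e bundle. It induces an autoequivalence $\Phi_J$ of $\D(J)$. Finally, let $g$ be a local section of the relative $\Pic^0$, let $\tau_g$ be translation by $g$, and let $P_g$ be the line bundle $\kP_J|_{g\times J}$. Then, locally over $P$,
\begin{equation}\label{eq:square}
(\tau_g\times1)^*\kP_J\cong\kP_J\otimes\pr_2^*P_g .
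\end{equation}

\begin{lem}\label{lem:arinkin}
The functor $\Phi_J$ induces an LLV isomorphism, whose isometry exchanges $\pm\beta$ and $\pm f$.
\end{lem}

\begin{proof}
Up to shift, $\Phi_J$ exchanges the structure sheaf of a smooth fibre with the skyscraper sheaf at its origin. Their Mukai vectors are $T(f^n)$ and $T(\beta^n)$, which gives the second claim.

The isometry thus preserves the isotropic sublattice $I=\ZZ\beta+\ZZ f$. The pairing $\Lambda_J\to I^\vee$ is onto, so the discriminant group of $\Lambda_J$ is canonically that of $I^\perp/I=h_S^\perp$. This is the transcendental lattice of $S$. It has odd rank, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy16}. Hence $k$ is preserved.
\end{proof}

For $s=0$, the twisted equivalence below and its action on cohomology are due to Bottini \cite[Theorem 3.3 and Proposition 3.9]{Bot}. The description of $Z$ in the proof is Markman's \cite{Mar14}.

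\begin{prop}\label{prop:poincare}
Let $Z$ be a projective manifold of $\kn$-type of Picard rank two. Let $f\in\NS(Z)$ be nef, isotropic and of divisibility one, and let $s$ be even. Then $f$ is the pull-back of the hyperplane class under a Lagrangian fibration $Z\to P$. Moreover, there are a projective manifold $Z'$ of $\kn$-type of Picard rank two, a Lagrangian fibration $Z'\to P$ with hyperplane class $f'$, and a sheaf $\kP$ on $Z\times_PZ'$ twisted by a cocycle $\theta$ on $Z'$, with the following properties.
\begin{enumerate}
\item Analytically locally over $P$, the triple $(Z,Z',\kP)$ is isomorphic to $(J,J,\kP_J\otimes\pr_1^*L)$, up to a twisted line bundle from $Z'$.
\item The functors $\Psi\colon\D(Z)\to\D(Z',\theta)$ and $\Psi^t\colon\D(Z',\theta^{-1})\to\D(Z)$ with kernel $\kP$ are equivalences.
\item For a suitable $N$, both act on cohomology, through $\ch^N$, by LLV isomorphisms. Up to signs,
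\[
\tilde\Psi(f-s\beta)=\beta,\qquad\tilde\Psi(\beta)=f',\qquad\tilde\Psi^t(\beta)=f+s\beta,\qquad\tilde\Psi^t(f')=\beta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The Lie algebra of the relative $\Pic^0$ is $\Omega^1_P$. Let $(\xi_{ij})$ be a cocycle generating $H^1(P,\Omega^1_P)$. Regluing $J$ by the translations by $\exp(t\xi_{ij})$ gives a family $J_t$, $t\in\CC$, of manifolds of $\kn$-type. After rescaling $t$, the period of $J_t$ is $\sigma+tf$, where $\sigma$ is the period of $J$ (see \cite[Section 7]{Mar14} and \cite{AR,SV}).

By the projectivity criterion, $J_t$ is projective if and only if $t\in(\sigma,f^\perp\otimes\QQ)$, and it then has Picard rank two. This condition is preserved when $t$ is multiplied by an integer.

Isotropic classes of divisibility one form a single orbit under parallel transport. The Hodge structure $f^\perp/f$ of $Z$ has no non-zero Hodge class. By the surjectivity of the period map for polarised $K3$ surfaces, we can choose $S$ and a parallel transport operator $H^2(Z,\ZZ)\to H^2(J,\ZZ)$ which preserves $f$ and induces a Hodge isometry on $f^\perp/f$. It takes the period of $Z$ to that of some $J_{t_0}$. Since $f$ is nef on both manifolds, it matches the ample classes close to $f$. The Torelli theorem gives $Z\cong J_{t_0}$.

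There is a fixed $s'=\pm s$ such that $\tau_g^*L\otimes L^{-1}\cong P_{g^{-s'}}$ locally over $P$, for all $g$. This holds on smooth fibres, and it extends by the seesaw principle because all fibres are integral. Put $\mathcal Q=\kP_J\otimes\pr_1^*L$. By \eqref{eq:square} and its transpose, $(\tau_g\times\tau_{g^{s'}})^*\mathcal Q$ differs from $\mathcal Q$ by a line bundle from the second factor.

So the local copies of $\mathcal Q$ on $J_t\times_PJ_{s't}$ are isomorphic locally over $J_{s't}$. They are families of simple sheaves, so they glue to a sheaf $\kP_t$ twisted by a cocycle on $J_{s't}$. The construction works in the family over $\CC$. Put $Z'=J_{s't_0}$ and $\kP=\kP_{t_0}$. This proves (1).

The $\Ext$ groups between the sheaves on $Z$ parametrised by $Z'$ can be computed locally over $P$. They are therefore the same as for $\kP_J$, and (2) follows from the criterion \cite[Theorem 3.2.1]{Cal}.

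For (3), choose $N$ on the total space of the family $J_{s't}$, in such a way that $\kP_0\otimes N^{-1}$ has the topological class of $\mathcal Q$. The family $\kP_t$ is flat over $\CC$, so $\ch^N(\kP_t)$ is locally constant. Up to parallel transport, $\Psi$ and $\Psi^t$ therefore act as $\Phi_J\circ(L\otimes-)$ and $(L\otimes-)\circ\Phi_J$. Now use Lemma~\ref{lem:arinkin} and the identity $e^Lf=f+s\beta$.
\end{proof}

\begin{rmk}\label{rmk:spectral}
As $\kP$ is flat over $Z$, the functor $\Psi$ is exact on quasi-coherent sheaves whose support is finite over $P$. It is $\kO_P$-linear and commutes with localisation and derived base change on $P$. Let $U\subset P$ be an open set or a general line, and let $G$ be a coherent sheaf on $Z_U$ that is flat and has finite support over $U$. Then $\Psi(G)$ is flat over $U$, with Cohen--Macaulay fibres of dimension $n$. Since $Z'_U$ is smooth, $\Psi(G)$ is locally free on $Z'_U$.
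\end{rmk}

\subsection{A manifold with two fibrations}
Fix $Y$ and a regular class $B\in H^2(Y,\QQ)$. The orthogonal complement of any vector of $\Lambda_{K3}$ contains a hyperbolic plane. So we can fix a hyperbolic plane $U_1\subset H^2(Y,\ZZ)$ orthogonal to $B$ and $\delta$.

\begin{lem}\label{lem:Z}
There are a projective manifold $Z$ of $\kn$-type, nef isotropic classes $f_1,f_2$ of divisibility one which form a basis of $\NS(Z)_\QQ$, even integers $s_1,s_2$, and an isometry $\gamma\colon\Lambda_Y\to\Lambda_Z$ preserving $k$, such that
\[
\gamma(-\tv)=f_1+s_1\beta,\qquad\gamma(\beta)=f_2+s_2\beta .
\]
\end{lem}

\begin{proof}
Let $\iota$ be an involution of $e^{\delta/2}\Lambda_Y$ which exchanges $\ZZ\alpha\oplus\ZZ\beta$ with $U_1$ and fixes their orthogonal complement. The classes $f_1=-\iota e^{\delta/2}\tv$ and $f_2=\iota\beta$ lie in $H^2(Y,\ZZ)$. They are isotropic, and $(f_1,f_2)=r$. They have divisibility one by (R1). By (R2), their plane contains no wall class of $H^2(Y,\ZZ)^\vee$.

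By the surjectivity of the period map, there is a manifold $Z$, with $H^2(Z,\ZZ)$ identified with $H^2(Y,\ZZ)$ by parallel transport, such that $\NS(Z)_\QQ$ is this plane and $f_1+f_2$ is in the positive cone.

Write $H^2(Z,\ZZ)=\mathbf v^\perp$ in Markman's Mukai lattice, where $\mathbf v^2=2n-2$. By \cite[Theorem 1]{BHT}, the Mori cone of $Z$ is generated by the positive cone and by the projections $\rho\in H^2(Z,\ZZ)^\vee$ of certain algebraic classes $\mathbf a$ with $\mathbf a^2\ge-2$ and $|(\mathbf a,\mathbf v)|\le n-1$. Here $k(\rho)=|(\mathbf a,\mathbf v)|$ and $\rho^2=\mathbf a^2-k(\rho)^2/(2n-2)$. If $\rho^2<0$, then $\rho$ would be a wall class. So the ample cone is the positive cone, and $f_1,f_2$ are nef.

The isometry $e^{-\delta/2}\iota e^{\delta/2}$ has the required form with $s_i=-(f_i,\delta)/2$, and it remains to arrange the parity. Composing with $e^\mu$, for integral $\mu$, adds $(f_i,\mu)$ to $s_i$. The functionals $(f_i,-)$ are non-zero modulo $2$. If they are distinct modulo $2$, we can make both $s_i$ even.

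Otherwise $f_1-f_2=2y+m\delta$ with $y\in\Lambda_{K3}$, and $r=(f_1-f_2,f_2)$ is even. In that case
\[
s_1-s_2=m(n-1)\equiv(f_1-f_2)^2/2=-r\equiv0\pmod 2,
\]
so again we can make both even.
\end{proof}

\subsection{The kernel}\label{sec:kernel0}
Apply Proposition~\ref{prop:poincare} to $(f_1,s_1)$ and to $(f_2,-s_2)$. We obtain fibrations $\pi_i\colon Z\to P_i$, dual fibrations $X_0\to P_1$ and $\varpi\colon Y_0\to P_2$, and functors $\Psi_1,\Psi_2$. Let $f_X$ and $f$ be the hyperplane classes on $X_0$ and $Y_0$. Let $\kE$ be the Fourier--Mukai kernel of $\Phi=\Psi_2\circ\Psi_1^t$. The arguments for local freeness and stability below follow \cite[Section 6]{Bot} and \cite{HS}.

\begin{prop}\label{prop:kernel}
The object $\kE$ is a twisted vector bundle. After normalisation, it is a kernel for $(Y_0,B_0,\omega_0)$, for some $B_0$ and all real ample classes $\omega_0$ close enough to the ray of $f$. Some parallel transport operator takes $B_0$ to $B$ modulo integral classes.
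\end{prop}

\begin{proof}
The sheaf $W_x=\Psi_1^t(\kO_x)$ is Cohen--Macaulay of rank one on an integral fibre of $\pi_1$. This fibre is finite over $P_2$, because $f_1+f_2$ is ample. So $W_x$ is flat over $P_2$, and $E_x=\Psi_2(W_x)$ is locally free by Remark~\ref{rmk:spectral}. This holds for all $x$, so $\kE$ is locally free.

Write $c_1^N(\kE)=\rk(\kE)(A_0+B_0)$. Normalise $\kE$ by twisted line bundles on the two factors, and modify the functors accordingly. We keep the notation $\tilde\Psi_i$ for the isometries before normalisation. By Proposition~\ref{prop:poincare}(3), Lemma~\ref{lem:coh} applies with $\tilde\phi=\tilde\Psi_2\tilde\Psi_1^t$. Condition (2) for a kernel holds because $\Phi$ is an equivalence.

For a suitable sign, the isometry $\pm\tilde\Psi_2\gamma\colon\Lambda_Y\to\Lambda_{Y_0}$ fixes $\beta$. It takes $\tv_B$ to $\pm\tilde\phi(\beta)=\pm\tv_{B_0}$. An isometry fixing $\beta$ has the form $e^\mu g$, where $g$ is the induced isometry of $\beta^\perp/\beta=H^2(-,\ZZ)$. Now $g$ takes $\Lambda_Y$ to $\Lambda_{Y_0}$, because $\delta/2$ is the only element of order two in the discriminant group. Hence $\mu$ is integral, and $B_0=g(B)+\mu$.

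The isometry $g$ preserves $k$. If it reverses the orientation, compose it with $-1$ on $U_1$, which fixes $B$. This gives a parallel transport operator, and its inverse is the one we want.

It remains to prove stability. On the geometric generic fibre of $\varpi$, the bundle $E_x$ is a sum of pairwise non-isomorphic line bundles with $c_1=0$. The Galois group permutes them transitively, since the support of $W_x$ is integral. Hence every proper non-zero saturated subsheaf $F'\subset E_x$ has negative degree on the generic fibre. That is, the integer $\rk(E_x)(c_1(F'),f)$ is negative.

For a fixed ample class $h$, the numbers $(c_1(F'),h)$ are bounded above. So $E_x$ is stable for $h+tf$ with $t\gg0$. By Lemma~\ref{lem:walls}, it is stable on a chamber adjacent to $f$ which does not depend on $x$. In the same way, the bundles $\kE|_{X_0\times\{y\}}$ are stable on a chamber adjacent to $f_X$.

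We have $\tilde\phi(f_X)=\pm f$, and both classes are orthogonal to $\beta$. It follows that $(f_X,A_0)=(f,B_0)=0$, so $\psi(f_X)=f$. Thus $\psi^{-1}\omega_0$ is ample and close to the ray of $f_X$. The degree of a subsheaf of $\kE$ is a positive combination of the degrees of its restrictions to general fibres of the two projections. So $\kE$ is stable.
\end{proof}

\section{Moduli spaces of semistable sheaves}\label{sec:moduli}

\subsection{Completeness of the kernel}
We keep the notation of Section~\ref{sec:kernel0}, and write $P=P_2$ and $\Psi=\Psi_2$. The sheaves on $Y_0$ are $B_0$-sheaves. They are algebraic, being modules over an Azumaya algebra. Fix an ample class $h$ on $Y_0$, and put
\[
\epsilon(M)=\int_{Y_0}v(M)\,h^{n-1}.
\]
This function is additive. If $M$ is a sheaf with $\dim M\le n-1$, then $\epsilon(M)\ge0$, with equality exactly when $\dim M\le n-2$.

For $z\in Z$ put $P_z=\Psi(\kO_z)$. It is a Cohen--Macaulay sheaf of rank one on an integral fibre of $\varpi$. On a smooth fibre, the $P_z$ form an orbit of $\Pic^0$, and the restriction of $E_x$ is an iterated extension of them. So they are exactly the twisted line bundles with $c_1=0$. This gives $\epsilon(P_z)=0$, first on smooth fibres and then, by flatness, for all $z$.

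Let $\kH$ be the image under $\Psi$ of the category of sheaves of finite length. It consists of the iterated extensions of the sheaves $P_z$.

\begin{lem}\label{lem:quotient}
Let $Q$ be a quotient of a sheaf $V\in\kH$. Then $\epsilon(Q)\ge0$. If $Q$ is pure of dimension $n$ and $\epsilon(Q)=0$, then $Q\in\kH$.
\end{lem}

\begin{proof}
A quotient of $P_z$ is either $P_z$ or has dimension less than $n$. The sheaf $Q$ is an iterated extension of such quotients, so $\epsilon(Q)\ge0$.

For the second claim we use induction on the length of $V$. Choose $P_z\subset V$ with $V/P_z\in\kH$. By purity, the map $P_z\to Q$ is zero or injective. If it is zero, the induction hypothesis applies directly.

Otherwise $Q'=Q/P_z$ is a quotient of $V/P_z$ with $\epsilon(Q')=0$. Let $R$ be its largest subsheaf of dimension less than $n$. Then $\epsilon(R)=-\epsilon(Q'/R)\le0$, so $\dim R\le n-2$. As $P_z$ is Cohen--Macaulay of dimension $n$, we have $\Ext^1(R,P_z)=0$. So $R$ lifts to a subsheaf of $Q$, and $R=0$. By induction $Q'\in\kH$, and hence $Q\in\kH$.
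\end{proof}

\begin{lem}\label{lem:curve}
There is a constant $c>0$ such that $\epsilon(\Psi(G))=-c\,(f_1\cdot C)$ for every one-dimensional sheaf $G$ on $Z$ with fundamental cycle $C$.
\end{lem}

\begin{proof}
The number $\epsilon(\Psi(G))$ is linear in $v(G)$, and it vanishes on the class of a point. So it equals $a_1(f_1\cdot C)+a_2(f_2\cdot C)$ for some constants $a_1,a_2$.

First let $G$ be the restriction of $W_x$ over a line in $P$. Then $f_1\cdot C=0$ and $f_2\cdot C>0$. Moreover $v(\Psi(G))=n!r^n(1-e^{-f})^{n-1}$ has no component in $H^{2n+2}$. Hence $a_2=0$.

Next let $G=\kO_C$, for a smooth curve $C$ in a smooth fibre $Z_p$. Then $f_1\cdot C>0$. The object $\Psi(G)$ is the push-forward of a complex on the abelian variety $\varpi^{-1}(p)$. By Grothendieck--Riemann--Roch, the first Chern class of this complex is minus the pull-back of the theta class under the non-constant map $\varpi^{-1}(p)\to\Pic(C)$. So $\epsilon(\Psi(G))<0$, and $a_1<0$.
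\end{proof}

\begin{thm}\label{thm:complete}
Fix $\lambda$. If $\omega_0$ is close enough to the ray of $f$, then the kernel of Proposition~\ref{prop:kernel} is complete up to rank $\lambda$.
\end{thm}

\begin{proof}
We take $\omega_0$ in the $a$-chamber adjacent to $f$ (see Appendix~\ref{app:walls}), where $a=(n+3)\lambda^4/8$. Let $F$ be a small $\omega_0$-stable reflexive sheaf of rank at most $\lambda$, and put $G=\Psi^{-1}(F)\in\D(Z)$.

\smallskip\emph{Step 1: the spectral variety.}
By Lemma~\ref{lem:walls}, $(c_1(F'),f)\le0$ for every saturated subsheaf $F'\subset F$. So the restriction of $F$ to a general fibre $\varpi^{-1}(p)$ is semistable. This restriction is reflexive and has $c_1=0$. Since $F$ is modular and $f$ is isotropic, we also have $\int\ch_2(F)h^{n-2}f^n=0$.

By \cite[Theorem 2]{Sim}, a reflexive semistable sheaf with these invariants is an iterated extension of stable bundles with vanishing Chern classes. On an abelian variety the latter are flat line bundles. Applying this after tensoring with one $P_z^{-1}$, we find that the restriction of $F$ lies in $\kH$.

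Let $P^\circ$ be the set of $p\in P$ such that the derived restriction of $G$ to $Z_p$ is a sheaf of finite length. This set is open, and we have shown that it is non-empty. Over $P^\circ$, the object $G$ is a flat sheaf $G^\circ$ with finite support \cite[Lemma 3.31]{Huy06}. Let $\Sigma\subset Z$ be the closure of the support of $G^\circ$. Each component of $\Sigma$ is generically finite over $P$, of dimension $n$.

\smallskip\emph{Step 2: restriction to a line.}
Let $\ell\subset P$ be a general line. The restriction $F_\ell$ of $F$ to the smooth variety $\varpi^{-1}(\ell)$ is reflexive. We have $v(F_\ell)=v(F)(1-e^{-f})^{n-1}$. Since $F$ is small, \eqref{eq:v2} gives
\[
\epsilon(F_\ell)=\int v_2(F)f^{n-1}h^{n-1}\ge0 .
\]
Extend $G^\circ|_{\ell\cap P^\circ}$ to a coherent sheaf $G'$ on $Z_\ell$ which is flat over $\ell$, and let $C$ be its cycle. The support of $G'$ is finite over $\ell$. So $\Psi(G')$ is a vector bundle on $\varpi^{-1}(\ell)$, and it agrees with $F_\ell$ over $\ell\cap P^\circ$. After twisting $G'$ by a divisor of $\ell$ supported outside $P^\circ$, we have $F_\ell\subset\Psi(G')$.

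Put $Q=\Psi(G')/F_\ell$. This sheaf is a quotient of $\Psi(G'\otimes\kO_D)\in\kH$, for some effective divisor $D$ of $\ell$. It is zero or pure of dimension $n$, because $F_\ell$ is reflexive. By Lemma~\ref{lem:curve},
\[
0\le\epsilon(F_\ell)=-c\,(f_1\cdot C)-\epsilon(Q).
\]
The class $f_1$ is nef, and $\epsilon(Q)\ge0$ by Lemma~\ref{lem:quotient}. Hence $f_1\cdot C=0$ and $\epsilon(Q)=0$.

\smallskip\emph{Step 3: the object $G$ is a sheaf on finitely many fibres of $\pi_1$.}
By Lemma~\ref{lem:quotient}, $Q=\Psi(R)$ with $R$ of finite length. The surjection $\Psi(G')\to Q$ comes from a surjection $G'\to R$. Its kernel $G''$ is flat with finite support over $\ell$, and $\Psi(G'')=F_\ell$. So $G''$ is the derived restriction of $G$ to $Z_\ell$, and $\ell\subset P^\circ$. Therefore $P\setminus P^\circ$ has codimension at least two.

Since $f_1\cdot C=0$, every component $\Sigma'$ of $\Sigma$ satisfies $\int_{\Sigma'}f_1f_2^{n-1}=0$. Suppose that $\pi_1(\Sigma')$ is not a point. Then some member of $|f_1|$ cuts $\Sigma'$ in a divisor through a point at which $\pi_2|_{\Sigma'}$ is quasi-finite, and the integral is positive. So $\Sigma$ is a finite union of fibres of $\pi_1$. In particular, $\Sigma$ is finite over $P$.

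Let $j$ denote the inclusion of $P^\circ$ and of its preimages, and put $W=j_*G^\circ$. The sheaf $\pi_{2*}W$ is the reflexive extension of a vector bundle, so $W$ is coherent, with support $\Sigma$. Locally on $P$, the functor $j_*j^*$ is the kernel of a \v Cech map between finite sums of localisations. By Remark~\ref{rmk:spectral} it commutes with $\Psi$. As $F$ is reflexive and $\varpi$ is flat,
\[
\Psi(W)=j_*j^*\Psi(W)=j_*j^*F=F .
\]

\smallskip\emph{Step 4: the sheaf $F$ is locally free.}
Let $P'\subset P$ be the closed set over which $W$ is not flat. Outside $\varpi^{-1}(P')$, the sheaf $F$ is locally free. For $p\in P'$, the Koszul complex gives
\[
\Tor_1^{\kO_P}(F,\CC_p)=\Psi\bigl(\Tor_1^{\kO_P}(W,\CC_p)\bigr).
\]
This is a non-zero object of $\kH$, so its support is the whole fibre. Thus $F$ fails to be locally free exactly along $\varpi^{-1}(P')$.

This set is trianalytic by Lemma~\ref{lem:line}(2). If it were non-empty, its tangent space at a general point would be a proper symplectic subspace containing a Lagrangian subspace. That is impossible, so $P'$ is empty.

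\smallskip\emph{Step 5: conclusion.}
Put $K=\Phi^{-1}(F)=(\Psi_1^t)^{-1}(W)$. By Step 3, its support lies in finitely many fibres of $X_0\to P_1$, so it is isotropic. This support is the set
\[
\{x\in X_0:\ H^*(E_x^\vee\otimes F)\ne0\}.
\]
The bundles $E_x^\vee\otimes F$ are hyperholomorphic. By (V2), the set is the same for all induced complex structures, and by semicontinuity it is analytic for each of them. It is therefore trianalytic and isotropic, hence finite.

So $K$ has cohomology of finite length. The functor $\Phi$ takes non-zero sheaves of finite length to non-zero vector bundles, so $K$ is a sheaf. Thus $F$ is an iterated extension of bundles $E_x$. Since $F$ is stable, it is one of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We work with $B$-sheaves, as in Section~\ref{sec:twisted}. Put $a=(n+3)\lambda^4/8$, and let $\mathcal C$ be the $a$-chamber containing $H$. Choose a very general K\"ahler class $\omega$ whose orthogonal projection to $\NS(Y)_\RR$ lies in $\mathcal C$. Stability for $\omega$ is the same as stability for this projection.

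Let $\sigma$ be the period of $Y$. The algebra $\so(H^2(Y,\CC))=\bigwedge^2H^2(Y,\CC)$ is generated by the elements $\sigma\wedge x$ and $\bar\sigma\wedge x$ with $x\in H^{1,1}(Y)$. So a rational class which is not killed by $\so(H^2)$ is $SU(2)$-invariant only for K\"ahler classes in a proper linear subspace. By the choice of $\omega$, every $SU(2)$-invariant rational class is therefore killed by $\so(H^2)$. In particular $\omega$ is irrational.

By Propositions~\ref{prop:transport} and~\ref{prop:kernel} and Theorem~\ref{thm:complete}, there is a kernel $(X,\kE)$ for $(Y,B,\omega)$ which is complete up to rank $\lambda$. The manifold $X$ is projective, because $\psi^{-1}H$ is a rational Hodge class of positive square. By \cite[Theorem 3.2.1]{Cal}, the bundle $\kE$ induces a twisted equivalence $\Phi$.

Let $F$ be $\mu_H$-semistable with $v(F)=\lambda$. Choose a Jordan--H\"older filtration with torsion-free $\mu_H$-stable quotients $F_i$. By Lemma~\ref{lem:walls}, every term of the filtration has $c_1=0$. The same lemma, applied to the preimages of saturated subsheaves of $F_i$, shows that $F_i$ is $\omega$-stable. By Lemma~\ref{lem:line}(1) and the choice of $\omega$, the class $\ch_2(F_i^{\vee\vee})$ is killed by $\so(H^2)$. So $F_i^{\vee\vee}$ is modular.

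Put $\nu_i=\int v_2(F_i^{\vee\vee})\omega^{2n-2}$. Since $v_2(F)=0$, we have $\sum\nu_i\ge0$. If $\nu_i\ge0$, then $F_i^{\vee\vee}$ is small by \eqref{eq:v2}. It is then some $E_x$, and $\nu_i=0$. So no $\nu_i$ is positive. Hence all $\nu_i$ vanish, and $F_i^{\vee\vee}\cong E_{x_i}$ for all $i$.

It follows that $\lambda=l\,n!r^n$, where $l$ is the number of factors. This proves (1). Moreover, the sheaf $\bigoplus F_i^{\vee\vee}/F_i$ has Mukai vector zero, so it vanishes. Thus $F$ is an iterated extension of the $E_{x_i}$.

Conversely, suppose that $\lambda=l\,n!r^n$. The bundles $E_x$ are $\omega$-stable, so they are $\mu_H$-stable by Lemma~\ref{lem:walls}. Their iterated extensions are Gieseker semistable. Hence $\Phi$ identifies twisted sheaves of length $l$ on $X$ with Gieseker semistable sheaves of Mukai vector $\lambda$.

By \cite[Lemma 3.31]{Huy06}, the relative versions of $\Phi$ and $\Phi^{-1}$ preserve flat families of these sheaves. So the two moduli stacks are isomorphic. The moduli space of twisted sheaves of length $l$ is $\Sym^lX$. Indeed, \'etale locally this is the assertion that the scheme of $2n$ commuting $l\times l$ matrices has categorical quotient $\Sym^l\CC^{2n}$, which is proved in \cite{Vac}.

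This proves (3), and the case $l=1$ gives (2). The invariants of $E$ are read off from its Mukai vector. The Brauer class $\theta_X$ is trivial exactly when $A\in H^2(X,\ZZ)+\NS(X)_\QQ$, so the criterion for it is Lemma~\ref{lem:coh}(3).\qed

\begin{rmk}
The classification of semistable $B$-sheaves did not use that $B$ is algebraic. It holds for every regular $B\in H^2(Y,\QQ)$, and so it also describes moduli spaces of twisted sheaves.
\end{rmk}

\section{Examples of moduli spaces}\label{sec:examples}
Write $\Pi=\Lambda_Y^\vee\cap(\QQ\tv+\QQ\beta)$. Recall the Hodge class $o_0=\alpha+\frac{n+3}4\beta\in\Lambda_Y^\vee$, which has $k(o_0)=n-1$.

\subsection{Regular classes}
\begin{lem}\label{lem:regular}
If $n-1$ is squarefree, then {\normalfont(R1)} holds for every $B$. For any $n$, let $w\in\NS(Y)$ be primitive with $w^2>0$.
\begin{enumerate}
\item For every $\varepsilon>0$, condition {\normalfont(R2)} fails for $B=pw/q$ for only $O(q^\varepsilon)$ classes $p\in(\ZZ/q\ZZ)^*$.
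\item If $j$ is even and large, then $B=w/(jw^2)$ is regular, $r=2j^2w^2$, and $\theta_X$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tv$ has divisibility $e$, then $\tv/e$ is an isotropic element of order $e$ for the discriminant form. This forces $e^2\mid n-1$, which proves the first claim.

(1) Fix $D$ such that $D\Lambda_Y^\vee\subset\ZZ\alpha\oplus H^2(Y,\ZZ)\oplus\ZZ\beta$. Up to sign, a wall class $\rho\in\Pi$ satisfies $D\rho=iq\alpha+ipw+t\beta$, with integers $i>0$ and $t$. Put $u=2qt-ip^2w^2$. Then
\[
0<iu=-D^2\rho^2\le D^2(n+3)/2,\qquad q\mid ip^2w^2+u .
\]
So there are finitely many pairs $(i,u)$. For each of them the congruence has $O(q^\varepsilon)$ solutions $p$. For $p=1$ and large $q$, it fails for all of them.

(2) Condition (R2) follows from the last remark. Put $r'=2j^2w^2$ and $u=r'e^B\alpha=r'\alpha+2jw+\beta$. Since $4\alpha$, $w$ and $\beta$ lie in $\Lambda_Y$, we have $u\in\beta+2\Lambda_Y$. So $u$ has odd divisibility.

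The numbers $(u,\beta)=-r'$ and $(u,o_0)=-1-r'(n+3)/4$ are coprime. Hence $u$ is primitive, so $u=\tv$. Its divisibility divides $2$, because $2o_0\in\Lambda_Y$, so (R1) holds. Finally $(xo_0+y\beta,\tv)=1$ for some integers $x,y$, and $x$ is odd because $r'$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
By \cite[Section 3]{BBMVZ}, for a suitable $\delta$ we have $re^{B+\delta/2}\alpha=r\alpha+my+s\beta$. Here $y\in\Lambda_{K3}$ is primitive, $r\ge2$ and $\gcd(r,m)=\gcd(r,s)=1$. So their $r$ agrees with ours, and $\Pi=\ZZ\tv+\ZZ\beta\subset\Lambda_Y$. This gives (R1). It also gives (R2), since all squares in $\Pi$ are divisible by $2r$. Finally, the equation $(xo_0+x'\beta,\tv)=-x(r+s)-x'r=1$ has a solution with $x$ odd.
\end{proof}

\subsection{Polarisations of divisibility two}
Let $w$ be primitive of divisibility two. Then $w/2\equiv\delta/2$ modulo integral classes, so $e^{w/2}\Lambda_Y=\ZZ\alpha\oplus H^2(Y,\ZZ)\oplus\ZZ\beta$. Take $B=w/q-w/2$.

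\begin{proof}[Proof of Corollary~\ref{cor:all}]
The first claim is Lemma~\ref{lem:regular}(2). For the second, let $q$ be odd and coprime to $w^2/2$. Then $e^{w/2}\Pi$ is spanned by $q\alpha+w$ and $\beta$, so $\Pi\subset\Lambda_Y$. Hence $B$ is regular exactly when $\Pi$ has no vector of square $-2$, that is, when $q\nmid w^2/2+1$.

We have $e^{w/2}\tv=q^2\alpha+qw+(w^2/2)\beta$, so $r=q^2$. This vector pairs to $1$ with $m\alpha+w/2+s\beta$ for suitable integers $m,s$, so $\theta_X$ is trivial. LLSvS eightfolds have $w^2=2$, and we take $q=3$. EPW cubes have $w^2=4$, and we take $q=5$.
\end{proof}

For an example of a different kind, let $Y$ be the variety of lines on a cubic fourfold, so that $n=2$ and $w^2=6$. Take $q=6$. Then $e^{w/2}\Pi$ is spanned by $3\alpha+w/2$ and $\beta$. Its squares are the numbers $\frac32i(i-4s)$, and none of them lies in $[-5/2,0)$. So $B$ is regular, $r=12$, and we obtain bundles of rank $288$.

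These bundles are not deformations of the fibres of Markman's kernels. For those fibres, $B+\delta/2$ lies in $\Lambda_{K3}\otimes\QQ$ modulo integral classes. Here, however, $3(B+\delta/2)$ is a non-zero element of the discriminant group.

\subsection{Integral classes}
\begin{proof}[Proof of Proposition~\ref{prop:fail}]
We may assume that $B=0$. Suppose that $\Phi$ is such an equivalence, and put $E_x=\Phi(\kO_x)$. These bundles are hyperholomorphic by (V1). Let $V$ be $\kO_Y$ or $T_Y$, and put $K=\Phi^{-1}(V)$. Up to a fixed shift, the derived fibre of $K$ at $x$ is $R\Gamma(E_x^\vee\otimes V)$.

The class $\bar\sigma$ defines a natural transformation $\mathrm{id}\to[2]$ of $\D(Y)$, and hence one of $\D(X,\theta)$. By naturality for $\tau_{\le i}K\to K$, the induced map from the $i$-th to the $(i+2)$-th cohomology sheaf of $K$ is zero. For general $x$, multiplication by $\bar\sigma$ therefore vanishes on $H^*(E_x^\vee\otimes V)$. By (V2), this cohomology is concentrated in degree $n$. So
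\[
0\le(-1)^n\chi(E_x,V)=(-1)^n\lambda\int_Y\ch(V)\sqrt{\td_Y}.
\]
For odd $n$ this fails with $V=\kO_Y$, since $\int\sqrt{\td_Y}=(n+3)^n/(4^nn!)$. For $n=2$ we have $\int c_2(Y)^2=828$ and $\int c_4(Y)=324$, so $\ch(T_Y)=4-c_2(Y)+15[\mathrm{pt}]$. Then
\[
\int_Y\ch(T_Y)\sqrt{\td_Y}=\frac{25}8-\frac{828}{24}+15=-\frac{131}8,
\]
and the inequality fails with $V=T_Y$.
\end{proof}

\appendix
\section{Hermite--Einstein connections on twisted sheaves}\label{app:HE}
A Hermite--Einstein connection on the locally free locus of a reflexive sheaf is \emph{admissible} if its curvature is square integrable. For untwisted reflexive sheaves we use three facts. Such a connection exists exactly when the sheaf is polystable, and in degree zero all holomorphic sections are parallel \cite{BS}. The Chern--Weil form of $\ch_2$ extends to a closed current which represents $\ch_2$ of the sheaf \cite[Section 3]{SW}.

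\begin{lem}\label{lem:HE}
Suppose that $(Y,\omega)$ carries a Hermite--Einstein $B$-bundle $E$ with $c_1=0$. A reflexive $B$-sheaf $F$ with $c_1=0$ is stable if and only if it has an admissible Hermite--Einstein connection with irreducible holonomy. Isomorphisms between such sheaves are parallel, and the Chern--Weil form represents $\ch_2(F)$.
\end{lem}

\begin{proof}
The untwisted sheaf $V=E^\vee\otimes F$ is a module over $\mathcal A=\mathcal End(E^\vee)$. Its submodules are the sheaves $E^\vee\otimes F'$ with $F'\subset F$. Tensoring with the Hermite--Einstein bundle $\mathcal A$ preserves slopes, semistability and polystability. So the maximal destabilising subsheaf of $V$ is a submodule, and so is its maximal reflexive polystable subsheaf of the same slope.

If $F$ is stable, it follows that $V$ is polystable. The action of $\mathcal A$ is parallel for the admissible Hermite--Einstein connection of $V$. This connection therefore has the form $\nabla_{E^\vee}\otimes1+1\otimes\nabla_F$. The partial trace over $E^\vee$ of the metric of $V$ is a parallel metric on $F$. So $\nabla_F$ is admissible and Hermite--Einstein, and it is irreducible because $F$ is simple.

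Conversely, such a connection on $F$ makes $V$ polystable, so $F$ is semistable. A saturated subsheaf $F'$ of degree zero gives a parallel subsheaf $E^\vee\otimes F'$ of $V$. Then $F'$ is parallel, so it is $0$ or $F$. The last two assertions follow from the untwisted facts, applied to $\mathcal Hom$ sheaves and to $V$.
\end{proof}

\section{Chambers for twisted modular sheaves}\label{app:walls}
Let $Y$ be projective. An \emph{$a$-chamber} is a connected component of the complement, in the real ample cone, of the hyperplanes $\xi^\perp$ with $\xi\in\NS(Y)$ and $-a\le\xi^2<0$. These hyperplanes are locally finite. If $Y$ has Picard rank two and a nef isotropic class $f\ne0$ in $\NS(Y)$, there are only finitely many of them, so one chamber is adjacent to $f$. The following is the twisted form of a result of O'Grady \cite[Section 3]{OG22}.

\begin{lem}\label{lem:walls}
Let $F$ be a modular $B$-sheaf with $c_1(F)=0$, and let $a\ge\rk(F)^2d(F)/4$. Suppose that $F$ is semistable for some class in an $a$-chamber $\mathcal C$. Then every saturated subsheaf $F'\subset F$ satisfies either $c_1(F')=0$, or $(c_1(F'),x)<0$ for all $x\in\mathcal C$.
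\end{lem}

\begin{proof}
The class $\xi=\rk(F)c_1(F')=c_1(\mathcal Hom(F,F'))$ lies in $\NS(Y)$. Let $\mathcal D\subset\mathcal C$ be a rational convex polytope containing the given class. By Grothendieck's boundedness lemma at its vertices, only finitely many of the classes $\xi$ are non-negative somewhere on $\mathcal D$. So the locus $\mathcal D'\subset\mathcal D$ where $F$ is semistable is a non-empty rational polytope.

Suppose that some $\xi\ne0$ vanishes at a point of $\mathcal D'$. Then it vanishes at a rational point $h\in\mathcal D'$, and $F'$ and $F''=F/F'$ are $h$-semistable. Bogomolov's inequality holds for them, as one sees on a smooth finite cover which trivialises the twist. Integrate the identity
\[
\frac{\Delta(F)}{\rk F}+\frac{\xi\cup\xi}{\rk F\,\rk F'\,\rk F''}=\frac{\Delta(F')}{\rk F'}+\frac{\Delta(F'')}{\rk F''}
\]
against $h^{2n-2}$. This gives $0<-\xi^2\le\rk(F')\rk(F'')d(F)\le a$, which contradicts $h\in\mathcal C$.

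So every $\xi\ne0$ is negative on $\mathcal D'$. Hence $\mathcal D'$ is open and closed in $\mathcal D$, and $\mathcal D'=\mathcal D$. Such polytopes cover $\mathcal C$.
\end{proof}

\end{document}
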